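\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{The Age of Incorrect Information of General Markov Sources: Joint Transmitter--Monitor Design and Its Approximation Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the minimization of the Age of Incorrect Information (AoII) of an arbitrary finite Markov source, sent over an unreliable channel under a power budget. Existing solutions fix the estimator and optimize the transmissions, which can lose an unbounded factor. We optimize both ends together, and we compete with all causal designs, including those that convey information through silence. We give a randomized polynomial-time algorithm that uses $1+\varepsilon$ times the budget and comes within a factor $\frac{e+1}{e-1}+\frac{2}{\varepsilon}$ of the global optimum, up to an additive constant. We then prove that the factor $\frac{e+1}{e-1}+\frac{1}{6\varepsilon}$ is NP-hard to achieve. The approximation threshold of the problem is therefore $\frac{e+1}{e-1}+\Theta(1/\varepsilon)$. In particular, no constant factor is attainable at the exact budget, and no constant increase in power brings the factor below $\frac{e+1}{e-1}\approx2.164$. The main tool is a linear bound that turns the nonconvex joint design into an online learning problem.
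\end{abstract}

\section{Introduction}
A status update system exists to keep a monitor right about a remote process. The Age of Information \cite{kaul} measures how old the monitor's data is, whether or not that data is still valid. Maatouk, Kriouile, Assaad and Ephremides \cite{aoii} proposed to measure instead how long the monitor has been wrong, and called this the Age of Incorrect Information (\textbf{AoII}). For a symmetric Markov source and a monitor that holds the last received value, they showed that a mixture of two threshold policies is optimal under a power budget. They left general sources and other error functions for future work.

Much has been learned since. More general penalties are treated in \cite{enabler}. For asymmetric sources, policies with several thresholds are developed in \cite{ctmc,harq,dual}, again for a monitor that holds the last value. Recent works replace that monitor by a Maximum A Posteriori (\textbf{MAP}) estimator, with transmissions triggered by the sensor \cite{luo} or requested by the monitor \cite{zanni,pull}. In all of these, the estimation rule is prescribed. They do not answer the question behind the metric: how small can the AoII of a given source be made with a given amount of power, and how can a design that approaches this value be found?

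This question is harder because the two ends interact. The best estimate depends on what silence means, and the best time to be silent depends on the estimate. For per-slot distortions, jointly optimal designs are known under symmetry and unimodality assumptions \cite{lipsa,nayyar}. For general sources, there is a dynamic program over beliefs \cite{chakravorty}, and exact optimization of a related remote control problem is intractable \cite{talli}. To our knowledge, the published literature offers neither an efficient joint AoII design with a guarantee for general sources, nor a limit on such guarantees. Our contributions are the following, where $\rho=\frac{e+1}{e-1}$.
\begin{itemize}
\item We compute, in polynomial time, a transmitter and a monitor that use $1+\varepsilon$ times the budget and are within a factor $\rho+2/\varepsilon$ of the best causal design, up to an additive constant. This holds for every finite Markov source and every $0/1$ error function. Neither the guarantee nor the running time depends on the mixing time.
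\item We prove that the factor $\rho+1/(6\varepsilon)$ is NP-hard, for every $\varepsilon>0$. Hence the constant $\rho$ is exact, and the excess over $\rho$ is determined within a factor of $12$ for all $\varepsilon$.
\item To obtain the algorithm, we attach prices to the monitor's estimates. The prices are computed from our own transmitter, yet they bound the gain of every competing pair of an estimator and a transmission rule.
\end{itemize}

We borrow several ideas. Exponential detection probabilities make the search for a moving target convex \cite{brown}, and the same device underlies Poisson rounding \cite{dry}. Trading a factor of order $1/\theta$ in one cost against $1/(1-\theta)$ in another is familiar from prize-collecting problems \cite{bienstock}. Giving every sample path an equal budget echoes Lindahl prices in participatory budgeting \cite{fain}. We also use online gradient ascent \cite{zinkevich} and, inside our reduction, Feige's partition systems \cite{feige}.

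Section II explains why the estimator must be part of the design. Section III gives the model and the main results. Section IV treats a Lagrangian problem, and Section V restores the power constraint. Section VI addresses hardness, and Section VII concludes.

\section{The Role of the Estimator}
Take a binary source that flips with probability $1/n$ in each slot, where $n\geq3$. Let the channel be reliable, and allow transmissions in a fraction $1/(200n)$ of the slots. The MAP estimate based on the last sample and its age is then the last sample itself.

Cut time into blocks of $3n$ slots. With probability $(1-1/n)^{3n-1}\geq1/32$, a block has exactly one flip, located in its middle third. At most a fraction $3/200$ of the blocks contain a transmission. So, in a constant fraction of the blocks, the estimate is wrong for $n$ consecutive slots. The average AoII is thus $\Omega(n)$, whatever the transmitter does. A monitor that tosses a fair coin has average AoII $1$ and needs no transmissions.

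The reason is that the AoII rewards being right at short intervals, rather than in many slots. The monitor must in effect search for the source. Blind guessing is poor on a large alphabet, so the search has to exploit both the source dynamics and the transmitter's silence.

\section{System Overview}
\subsection{System Model}
The source $X(t)$ is a stationary irreducible Markov chain on a set $\mathcal X$, with known transition matrix $P$. The estimate $\hat X(t)$ lies in a set $\mathcal V$. Both sets have at most $N$ elements. An error function $g:\mathcal X\times\mathcal V\to\{0,1\}$ is given, and $v$ is \emph{correct} for $j$ if $g(j,v)=0$. Each state has at least one correct estimate. This covers the indicator error $\ind\{j\neq v\}$ and the threshold error $\ind\{|j-v|\geq c\}$ of \cite{aoii}.

After seeing $X(t)$, the transmitter sends a packet ($\psi(t)=1$) or stays idle ($\psi(t)=0$). The channel states $H(t)$ are i.i.d.\ Bernoulli with mean $p_s>0$, independent of the source. If $\psi(t)H(t)=1$, the packet is delivered and acknowledged, and it can be used from slot $t+1$ on. To the monitor, an erased packet looks like silence.

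A \emph{policy} $\phi$ specifies both ends. They share a clock and a random seed that is independent of the source and the channel. The decisions $\psi(t)$ and the packet contents may depend on everything the transmitter has seen. The estimate may depend on all earlier delivered packets and their delivery times.

\subsection{Penalty Function Dynamics}
The AoII starts at $S(0)=0$ and evolves as
\begin{equation}
S(t)=\big(S(t-1)+1\big)\,g\big(X(t),\hat X(t)\big).
\end{equation}
The average AoII and the average power of a policy are
\begin{align}
\overline C(\phi)&=\limsup_{n\to\infty}\frac1n\sum_{t=1}^{n}\E S(t),\\
A(\phi)&=\limsup_{n\to\infty}\frac1n\sum_{t=1}^{n}\E\psi(t).
\end{align}

\subsection{Problem Formulation and Main Results}
For a budget $\alpha\in(0,1]$, the benchmark is
\begin{equation}
C^*(\alpha)=\inf\{\overline C(\phi):A(\phi)\leq\alpha\}.
\end{equation}
Uniform guessing shows that $C^*(\alpha)\leq N$.

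\begin{theorem}\label{th:main}
Let $\theta,\delta\in(0,1)$. A randomized algorithm returns, with probability at least $1-\delta$, a policy $\phi$ such that
\begin{align}
A(\phi)&\leq\frac{(1+\delta)\alpha}{1-\theta},\\
\overline C(\phi)+\tfrac12&\leq\coth(\theta/2)\big(C^*(\alpha)+\tfrac12\big)+\delta.
\end{align}
Its running time is polynomial in $N$, $1/p_s$, $1/\alpha$, $1/\theta$, $1/(1-\theta)$ and $1/\delta$.
\end{theorem}

We count arithmetic operations, exponentials and random draws. The costs and prices below are polynomially bounded, and the analysis tolerates inverse-polynomial errors, so polynomially many bits of precision suffice.

Note that $\coth(1/2)=\rho$. For $0<\theta\leq1$, the derivative of $\coth(\theta/2)$ with respect to $1/\theta$ is $\theta^2/(2\sinh^2(\theta/2))$, which lies in $[1.84,2)$. Hence, for $0<\theta<1$,
\begin{equation}\label{eq:coth}
1.84\,\frac{1-\theta}{\theta}\leq\coth(\theta/2)-\rho<2\,\frac{1-\theta}{\theta}.
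\end{equation}
Taking $\theta$ slightly below $\varepsilon/(1+\varepsilon)$ and $\delta$ small gives the following.

\begin{corollary}\label{cor:main}
For each fixed $\varepsilon>0$, one can find in randomized polynomial time a policy with $A(\phi)\leq(1+\varepsilon)\alpha$ and
\[
\overline C(\phi)+\tfrac12\leq\Big(\rho+\frac2\varepsilon\Big)\big(C^*(\alpha)+\tfrac12\big).
\]
\end{corollary}

Both terms of this factor are necessary.

\begin{theorem}\label{th:hard}
Fix $\varepsilon>0$ and $b\geq0$. Given an instance with $p_s=1$ and $1/\alpha\leq N$, and a number $C$, it is NP-hard to distinguish between $C^*(\alpha)\leq C$ and
\[
C^*\big((1+\varepsilon)\alpha\big)>\Big(\rho+\frac1{6\varepsilon}\Big)C+b.
\]
This holds for Markov sources with the threshold error, and for second-order Markov sources with the indicator error.
\end{theorem}

Both classes in Theorem \ref{th:hard} are covered by Theorem \ref{th:main}; for the second, take two consecutive values as the state. Since $C^*$ is nonincreasing and $\varepsilon$ is arbitrary, $C^*(\alpha)$ is NP-hard to approximate within any constant factor.

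\section{Lagrangian Scenario}
In this section we work on a \emph{frame} of slots $1,\ldots,T$, with $S(0)=0$ and $X(0)$ known to the monitor. The deliveries in slots $1,\ldots,T-1$ cut the frame into \emph{cycles}. Their number $M$ is one plus the number of these deliveries. Each cycle is charged $\lambda\geq0$.

\subsection{The Virtual AoII}
\begin{definition}
A plan from slot $t$ is a nonnegative vector $y=(y_u(v))_{t<u\leq T,\,v\in\mathcal V}$. We write
\[
y_u[j]=\sum_{v:\,g(j,v)=0}y_u(v),\qquad \bar y_u=y_u[X(u)].
\]
Under $y$, the virtual AoII $Z(u)$ is reset to $0$ with probability $1-e^{-\bar y_u}$, and otherwise equals $Z(u-1)+1$. Given the source and channel path, the resets are independent.
\end{definition}

Let $\mathcal P_t$ be the set of plans in which each $y_u$ is a probability vector. A plan $x\in\mathcal P_t$ is implemented as follows. The monitor draws $\hat X(u)$ from $x_u$ using the shared seed, and is correct with probability $\bar x_u$. When it is correct, the transmitter resets $Z$ with probability $(1-e^{-\bar x_u})/\bar x_u$. Starting from $Z(0)=0$, we always have $S(u)\leq Z(u)$, and the transmitter knows $Z(u)$.

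We will compare with a competitor whose plans have mass $\theta$ per slot. Each of its correct estimates then causes a reset with probability $1-e^{-\theta}$. The first lemma measures this handicap.

\begin{lemma}\label{le:thin}
Fix a set of correct slots in the frame, with AoII $S$. Keep each of them independently with probability $1-e^{-\theta}$, and let $S^\theta$ be the resulting AoII. Then
\[
\E\sum_{u=0}^T\big(S^\theta(u)+\tfrac12\big)\leq\coth(\theta/2)\sum_{u=0}^T\big(S(u)+\tfrac12\big).
\]
\end{lemma}
\begin{IEEEproof}
Let $n_k$ count the $u\in\{0,\ldots,T\}$ with exactly $k$ correct slots in $[1,u]$. The sum $\sum_u(2S(u)+1)$ counts the ordered pairs $(u,u')$ with no correct slot in $(u\wedge u',u\vee u']$, so it equals $\sum_kn_k^2$. The same count for $S^\theta$ has mean $\sum_{k,l}n_kn_le^{-\theta|k-l|}$. Now use $2n_kn_l\leq n_k^2+n_l^2$ and $\sum_{k\in\mathbb Z}e^{-\theta|k|}=\coth(\theta/2)$.
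\end{IEEEproof}

\subsection{MDP Characterization}
Our packets carry the pair $(X(t),Z(t))$. We will construct numbers $h_t(i,s)$, for $0\leq s\leq t$, that give our cost-to-go after a delivery of $(i,s)$ in slot $t$. They are nonnegative and nondecreasing in $s$, and $h_T=0$.

Suppose that $h_u$ is known for $u>t$, and that the monitor follows $x\in\mathcal P_t$ until the next delivery. The transmitter then faces a Markov Decision Process (\textbf{MDP}) with state $(X(u),Z(u))$. With $Q^x_T=0$, its Bellman equations are
\begin{align}
d_u(j,s)&=\big(Q^x_u(j,s)-h_u(j,s)\big)^+,\label{eq:d}\\
U_u(j,s)&=s+Q^x_u(j,s)-p_s\,d_u(j,s),\\
Q^x_{u-1}(i,s)&=\sum_jP(i,j)\Big(e^{-x_u[j]}U_u(j,s+1)\nonumber\\
&\qquad\qquad+(1-e^{-x_u[j]})U_u(j,0)\Big).\label{eq:Q}
\end{align}
It is optimal to transmit exactly when $d_u(X(u),Z(u))>0$. Since $U_u=s+(1-p_s)Q^x_u+p_s\min(Q^x_u,h_u)$, backward induction shows that $Q^x_u$ and $U_u$ are nondecreasing in $s$.

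We will select a finite list $\mathcal L_t\subset\mathcal P_t$ and set
\begin{equation}\label{eq:h}
h_t(i,s)=\lambda+\min_{x\in\mathcal L_t}Q^x_t(i,s),
\end{equation}
which is again nondecreasing in $s$. The \emph{frame policy} $\phi_\lambda$ uses a minimizing plan in each cycle, together with the above transmission rule. By backward induction,
\begin{equation}\label{eq:value}
\E^{\phi_\lambda}\Big[\sum_{u=1}^TZ(u)+\lambda M\Big]=\E\,h_0(X(0),0).
\end{equation}
The difficulty is to choose the list. The function $x\mapsto Q^x_t(i,s)$ is a minimum over transmission rules, and it need not be convex.

\subsection{Structural Results}
Fix $t<T$, a starting point $(X(t),Z(t))=(i,s)$, and $x\in\mathcal P_t$. Let $\omega=(X(u),H(u))_{t<u\leq T}$ be the \emph{path}, and let $\E^y$ denote expectation when the resets follow the plan $y$. Call a slot $u>t$ \emph{open} if $H(u)=1$ or $u=T$. Stopping times below refer to the path and to auxiliary coins, never to the resets.

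Using the functions (\ref{eq:d})--(\ref{eq:Q}) of the plan $x$, define the nonnegative quantities
\begin{align*}
\Delta_u&=U_u(X(u),Z(u-1)+1)-U_u(X(u),0),\\
D_u&=H(u)\,d_u(X(u),Z(u)),\qquad D_t=0.
\end{align*}
Let $r(u)$ be the last reset in $(t,u]$, or $t$ if there is none. For each path and each $u>t$, define a linear function of $y$ by
\begin{equation}\label{eq:ell}
\ell_u(y)=\E^x\Big[e^{-\bar x_u}\Delta_u\bar y_u+D_{u-1}\!\!\sum_{k=r(u-1)+1}^{u-1}\!\!\bar y_k\,\Big|\,\omega\Big].
\end{equation}
Its coefficients are nonnegative and depend only on the path up to $u$. The first term is the marginal value of a correct estimate. The second arises where our transmitter would have delivered a packet. It assigns the value of that packet to the slots since the last reset. Put $L_u=\sum_{k=t+1}^u\ell_k$ and
\[
R_u=\sum_{k=t+1}^uZ(k)+Q^x_u(X(u),Z(u))-D_u.
\]
At an open slot, the last two terms add up to $\min(Q^x_u,h_u)$.

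\begin{lemma}\label{le:linear}
For every plan $z$, and every stopping time $\sigma$ whose values are $t$ or open slots,
\[
\E^zR_\sigma\geq Q^x_t(i,s)+\E L_\sigma(x)-\E L_\sigma(z).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{ap:linear}.
\end{IEEEproof}

The competitor's stopping time is unknown to us, so we introduce a cut-off that does not depend on it. Fix $K>0$. Call $t$ and the open slots before $T$ \emph{checkpoints}. At a checkpoint $u$, let $u^+$ be the next open slot, and put
\[
m_u=\E\big[L_{u^+}(x)-L_u(x)\,\big|\,\text{path up to }u\big].
\]
Using a fresh coin, we cut at $u$ with probability $m_u/(K+m_u)$. Let $\zeta$ be the first cut, or $T$ if there is none. The \emph{price vector} $c(x)$ is defined by $\langle c(x),y\rangle=\E L_\zeta(y)$.

\begin{lemma}\label{le:cut}
Let $\tau>t$ be a stopping time of the path with values in the open slots. Then
\[
\E L_{\zeta\wedge\tau}(x)=K\Pr(\zeta<\tau).
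\]
In particular, $\langle c(x),x\rangle\leq K$.
\end{lemma}
\begin{IEEEproof}
Condition on the past at a checkpoint $u$ with $\zeta\geq u$ and $\tau>u$. Then $\tau\geq u^+$. The stopped sum grows over $(u,u^+]$ by $Km_u/(K+m_u)$ in expectation, which is $K$ times the probability of a cut at $u$. Sum over $u$. For the last claim, take $\tau=T$.
\end{IEEEproof}

\subsection{Algorithm Implementation}
Given a tolerance $\eta>0$, we set
\begin{equation}\label{eq:K}
K=\frac{\lambda+\eta}{1-\theta},\qquad B=NT^4.
\end{equation}
Algorithm \ref{alg} builds the lists by repeatedly moving the plan in the direction of its own prices.

\begin{algorithm}
\caption{Joint design for a multiplier $\lambda$}\label{alg}
\begin{algorithmic}[1]
\State $h_T:=0$
\For{$t=T-1,\ldots,0$}
\State $\mathcal L_t:=\emptyset$
\For{each $i\in\mathcal X$ and $0\leq s\leq t$}
\State $x^1:=$ the uniform plan
\For{$k=1,\ldots,n$}
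\State Add $x^k$ to $\mathcal L_t$ and solve (\ref{eq:d})--(\ref{eq:Q})
\State Simulate a path from $(i,s)$, and $\zeta$
\State $\hat c^k:=$ the coefficient vector of $L_\zeta$
\State $x^{k+1}:=\mathrm{Proj}_{\mathcal P_t}\big(x^k+\sqrt{2T/n}\;\hat c^k/B\big)$
\EndFor
\EndFor
\State Define $h_t$ by (\ref{eq:h})
\EndFor
\end{algorithmic}
\end{algorithm}

We call the run for $(t,i,s)$ \emph{successful} if
\begin{equation}\label{eq:success}
\frac1n\sum_{k=1}^n\langle c(x^k),y\rangle\leq K+\eta\qquad\forall y\in\mathcal P_t.
\end{equation}

\begin{lemma}\label{le:learn}
Each iteration takes time polynomial in $N$ and $T$. A run fails with probability at most $4B\sqrt{T/n}/\eta$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{ap:learn}.
\end{IEEEproof}

The next proposition is the core of the paper. Our cost-to-go charges $\lambda$ per cycle, and no handicapped competitor that is charged $K$ per cycle can improve on it.

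\begin{proposition}\label{pr:cycle}
Suppose that all runs are successful. Then, for every $(t,i,s)$ with $t<T$, every $z\in\theta\mathcal P_t$, and every stopping time $\tau>t$ of the path with values in the open slots,
\[
J:=\E^z\Big[\sum_{u=t+1}^\tau Z(u)+h_\tau(X(\tau),Z(\tau))\Big]\geq h_t(i,s)-K.
\]
\end{proposition}
\begin{IEEEproof}
We use backward induction on $t$. Let $x$ be an iterate of the run for $(t,i,s)$, with cut-off $\zeta$. Put $Q=Q^x_t(i,s)$, $\sigma=\zeta\wedge\tau$ and $q=\Pr(\zeta=t)$.

The event $\{\zeta=t\}$ is independent of the path and the resets, so it contributes $qJ$ to $J$. On $\{t<\zeta<\tau\}$, condition on the past at $\zeta$. By the Markov property and the induction hypothesis, the remaining cost has mean at least $h_\zeta(X(\zeta),Z(\zeta))-K$. (This event is empty when $t=T-1$.) On $\{\zeta\geq\tau\}$, we have $\sigma=\tau$. Since $h_\sigma\geq\min(Q^x_\sigma,h_\sigma)$ and $R_t=Q$, we obtain
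\[
J\geq qJ+\big(\E^zR_\sigma-qQ\big)-K\big(\Pr(\zeta<\tau)-q\big).
\]
Lemmas \ref{le:linear} and \ref{le:cut}, together with $L_\sigma(z)\leq L_\zeta(z)$, give
\[
\E^zR_\sigma\geq Q+K\Pr(\zeta<\tau)-\langle c(x),z\rangle.
\]
The terms in $\Pr(\zeta<\tau)$ cancel, leaving
\begin{equation}\label{eq:price}
\langle c(x),z\rangle\geq(1-q)(Q-J)+qK.
\end{equation}
Suppose that $J<h_t(i,s)-K$. By (\ref{eq:h}), $Q\geq h_t(i,s)-\lambda$, so (\ref{eq:price}) yields $\langle c(x),z\rangle\geq K-\lambda=\theta K+\eta$ for every iterate. But (\ref{eq:success}) with $y=z/\theta$ bounds the average of these numbers by $\theta K+\theta\eta$. This is a contradiction.
\end{IEEEproof}

\begin{remark}
Linearity of the penalty was used only in Lemma \ref{le:thin} and in the value of $B$. Proposition \ref{pr:cycle} holds for any nonnegative nondecreasing time-dissatisfaction function $f\not\equiv0$, with per-slot cost $f(Z(u))$ and $B=NT^3\max(1,f(T))$.
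\end{remark}

\section{Power Constrained Scenario}
We now prove Theorem \ref{th:main}. Put $\kappa=\coth(\theta/2)$ and
\begin{align*}
F^\circ&=\kappa TC^*(\alpha)+(\kappa-1)(T+1)/2,\\
M^\circ&=(1+p_s\alpha T)/(1-\theta),\qquad \eta=1/(M^\circ+T).
\end{align*}
Note that $F^\circ\leq\kappa T(N+1)$. Let $F_\lambda=\E\sum_{u=1}^TZ(u)$ and $M_\lambda=\E M$ under $\phi_\lambda$, with $X(0)$ stationary. Both are computed by a forward recursion over the last packet, its delivery time, and $(X(u),Z(u))$. We assume that all runs are successful, and bound the failure probability at the end.

\subsection{Comparison with an Arbitrary Policy}
\begin{proposition}\label{pr:frame}
We have $F_\lambda+\lambda(M_\lambda-M^\circ)\leq F^\circ+\eta M^\circ$.
\end{proposition}
\begin{IEEEproof}
Take any policy $\phi$ with $A(\phi)\leq\alpha$, and cut its time axis into frames. Restarting its AoII from zero in each frame can only lower it. Apply the thinning of Lemma \ref{le:thin} in each frame, with coins that $\phi$ does not see.

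Condition on the seed and on the past at the start $t$ of a cycle. The estimates that the monitor outputs until the next delivery now form a fixed sequence $(v_u)$. The end $\tau$ of the cycle is a stopping time of the path, with values in the open slots. Until $\tau$, the process $S^\theta$ is the virtual AoII of the plan $z_u(v)=\theta\ind\{v=v_u\}$. So Proposition \ref{pr:cycle} applies to each cycle. The $h$ terms telescope over the frame, giving
\[
\E\,h_0(X(0),0)\leq\E^\phi\Big[\sum_{u=1}^TS^\theta(u)+KM\Big].
\]
The left side is the same for all frames, by stationarity. Since $H(u)$ is independent of $\psi(u)$, the mean number of deliveries is $p_s$ times the mean number of attempts. Apply Lemma \ref{le:thin}, average over the frames, and take the infimum over $\phi$. By (\ref{eq:value}) and (\ref{eq:K}), we get $F_\lambda+\lambda M_\lambda\leq F^\circ+(\lambda+\eta)M^\circ$.
\end{IEEEproof}

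\subsection{Mixture of Two Frame Policies}
We run Algorithm \ref{alg} for $\lambda=0,\eta,2\eta,\ldots$ until $M_\lambda\leq M^\circ+1$. By Proposition \ref{pr:frame}, this happens at the latest when $\lambda\geq F^\circ+1$.

If it happens at $\lambda=0$, we use $\phi_0$. Otherwise, we mix $\phi_{\lambda-\eta}$ and $\phi_\lambda$ so that the mean number of cycles is $M^\circ+1$. Since $M\leq T$, both policies satisfy
\[
F_{\lambda'}+\lambda(M_{\lambda'}-M^\circ)\leq F^\circ+\eta(M^\circ+T),\quad\lambda'\in\{\lambda-\eta,\lambda\}.
\]
In either case, we obtain a frame policy with at most $M^\circ+1$ cycles and total AoII at most $F^\circ+1$, in expectation.

\subsection{From Frames to the Infinite Horizon}
Each frame is preceded by a \emph{guard period}. Fix one correct estimate $v(j)$ for each state $j$. During a guard period, the monitor guesses uniformly, and the transmitter sends $X(t)$ whenever $\hat X(t)=v(X(t))$. The slot of the first delivery serves as slot $0$ of the next frame. In that slot the AoII is zero and the monitor learns the state, as required.

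The guard lengths are i.i.d.\ geometric with mean $\gamma=|\mathcal V|/p_s$, and they are independent of the source. Each frame therefore starts from the stationary distribution, independently of its starting time.

Within a frame, $S(T)^2\leq2\sum_{u\leq T}S(u)$, so $\E S(T)\leq\sqrt{2(F^\circ+1)}$. The guard period that follows adds at most $\gamma\E S(T)+\gamma^2$ to the expected total AoII. The frame and this guard period contain $M$ deliveries in all. By the elementary renewal theorem, the resulting policy satisfies
\begin{align*}
A(\phi)&\leq\frac{M^\circ+1}{p_sT}\leq\frac{\alpha}{1-\theta}+\frac{2}{(1-\theta)p_sT},\\
\overline C(\phi)&\leq\frac{F^\circ+1+\gamma\sqrt{2(F^\circ+1)}+\gamma^2}{T}\\
&\leq\kappa C^*(\alpha)+\frac{\kappa-1}2+O\Big(\frac{\kappa+\gamma^2}{T}+\gamma\sqrt{\frac{\kappa N}{T}}\Big).
\end{align*}
A polynomially large $T$ gives the bounds of Theorem \ref{th:main}. There are polynomially many multipliers, and at most $NT^2$ runs for each. By Lemma \ref{le:learn} and a union bound, a polynomially large $n$ makes all runs successful with probability at least $1-\delta$. This proves Theorem \ref{th:main}.

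\section{Limits of Efficient Design}
Theorem \ref{th:hard} is proved in Appendix \ref{ap:hard} by a reduction from Label Cover. The source runs in long episodes made of rounds, and each round offers one short window in which the monitor can be right.

If the Label Cover instance is satisfiable, one sequence of estimates succeeds in every window of a fraction $\theta$ of the episodes. The transmitter stays silent in those episodes and sends one packet in each of the others. If the instance is far from satisfiable, a monitor that has received no packet misses each window with probability at least about $e^{-\theta}$. Even after a packet, it misses with probability at least about $e^{-1}$. These misses multiply the AoII by $\coth(\theta/2)$ and by $\rho$, the same factors as in Lemma \ref{le:thin}.

Our algorithm computes upper bounds on its own AoII and power. It therefore solves the decision problem of Theorem \ref{th:hard} when the factor is $\rho+2/\varepsilon$ and $b=\rho/2+1/\varepsilon$. Let $\Gamma(\varepsilon)$ be the infimum of the factors for which this problem can be solved in randomized polynomial time, for some constant $b$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, we conclude that for every $\varepsilon>0$,
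\begin{equation}
\frac{e+1}{e-1}+\frac1{6\varepsilon}\;\leq\;\Gamma(\varepsilon)\;\leq\;\frac{e+1}{e-1}+\frac2\varepsilon.
\end{equation}

\section{Conclusion and Future Work}
We have determined how well the AoII of a general Markov source can be minimized in polynomial time when the transmitter and the monitor are designed together. With $1+\varepsilon$ times the power, the best factor is $\frac{e+1}{e-1}+\Theta(1/\varepsilon)$.

Several questions remain. Our algorithm covers first-order sources with the indicator error, but our reduction does not, so a better factor may be possible in that subclass. The additive constant in Theorem \ref{th:main} matters when the optimal AoII is well below one slot, and we do not know whether it can be removed. We have not tried to reduce the degree of the running time. Finally, a monitor that detects erased attempts, and several sources that share a channel, lie outside our model.

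\begin{thebibliography}{99}
\bibitem{kaul} S.~Kaul, R.~Yates, and M.~Gruteser, ``Real-time status: How often should one update?'' in \emph{Proc. IEEE INFOCOM}, 2012.
\bibitem{aoii} A.~Maatouk, S.~Kriouile, M.~Assaad, and A.~Ephremides, ``The age of incorrect information: A new performance metric for status updates,'' \emph{IEEE/ACM Trans. Netw.}, 2020, arXiv:1907.06604.
\bibitem{enabler} A.~Maatouk, M.~Assaad, and A.~Ephremides, ``The age of incorrect information: An enabler of semantics-empowered communication,'' arXiv:2012.13214, 2020.
\bibitem{ctmc} I.~Cosandal, N.~Akar, and S.~Ulukus, ``Multi-threshold AoII-optimum sampling policies for continuous-time Markov chain information sources,'' \emph{IEEE Trans. Inf. Theory}, 2025.
\bibitem{harq} K.~Bountrogiannis, A.~Ephremides, P.~Tsakalides, and G.~Tzagkarakis, ``Minimizing the age of incorrect information of discrete-time Markov sources with hybrid ARQ,'' arXiv:2603.28369, 2026.
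\bibitem{dual} I.~Cosandal, S.~Ulukus, and N.~Akar, ``Dual-regime absorbing Markov chain theory in remote estimation: Age-minimizing push policies,'' arXiv:2606.32010, 2026.
\bibitem{luo} J.~Luo and N.~Pappas, ``On the role of age and semantics of information in remote estimation of Markov sources,'' arXiv:2507.18514, 2025.
\bibitem{zanni} M.~Zanni, M.~Assaad, and T.~Soleymani, ``Age of incorrect information for pull-based state estimation of general Markov sources,'' arXiv:2608.13248, 2026.
\bibitem{pull} I.~Cosandal, S.~Ulukus, and N.~Akar, ``Minimizing age of incorrect information in pull-based remote estimation of a Markov source,'' arXiv:2610.22265, 2026.
\bibitem{lipsa} G.~M. Lipsa and N.~C. Martins, ``Remote state estimation with communication costs for first-order LTI systems,'' \emph{IEEE Trans. Autom. Control}, vol.~56, no.~9, 2011.
\bibitem{nayyar} A.~Nayyar, T.~Ba\c{s}ar, D.~Teneketzis, and V.~V. Veeravalli, ``Optimal strategies for communication and remote estimation with an energy harvesting sensor,'' \emph{IEEE Trans. Autom. Control}, vol.~58, no.~9, 2013.
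\bibitem{chakravorty} J.~Chakravorty and A.~Mahajan, ``Remote estimation over a packet-drop channel with Markovian state,'' arXiv:1807.09706, 2018.
\bibitem{talli} P.~Talli \emph{et al.}, ``Pragmatic communication for remote control of finite-state Markov processes,'' arXiv:2405.10672, 2024.
\bibitem{brown} S.~S. Brown, ``Optimal search for a moving target in discrete time and space,'' \emph{Oper. Res.}, vol.~28, no.~6, 1980.
\bibitem{dry} S.~Dughmi, T.~Roughgarden, and Q.~Yan, ``From convex optimization to randomized mechanisms: Toward optimal combinatorial auctions,'' in \emph{Proc. ACM STOC}, 2011.
\bibitem{bienstock} D.~Bienstock, M.~X. Goemans, D.~Simchi-Levi, and D.~Williamson, ``A note on the prize collecting traveling salesman problem,'' \emph{Math. Program.}, vol.~59, 1993.
\bibitem{fain} B.~Fain, A.~Goel, and K.~Munagala, ``The core of the participatory budgeting problem,'' in \emph{Proc. WINE}, 2016.
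\bibitem{zinkevich} M.~Zinkevich, ``Online convex programming and generalized infinitesimal gradient ascent,'' in \emph{Proc. ICML}, 2003.
\bibitem{feige} U.~Feige, ``A threshold of $\ln n$ for approximating set cover,'' \emph{J. ACM}, vol.~45, no.~4, 1998.
\bibitem{almss} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy, ``Proof verification and the hardness of approximation problems,'' \emph{J. ACM}, vol.~45, no.~3, 1998.
\bibitem{raz} R.~Raz, ``A parallel repetition theorem,'' \emph{SIAM J. Comput.}, vol.~27, no.~3, 1998.
\end{thebibliography}

\appendices
\section{Proof of Lemma \ref{le:linear}}\label{ap:linear}
Let $G(y)=\E^yR_\sigma$. The functions $Q^x_u$, $U_u$ and $d_u$, and the stopping time $\sigma$, stay fixed as $y$ varies.

\subsubsection{Convexity}
Fix the path and the auxiliary coins, and hence $\sigma$. Then $R_\sigma$ is a sum of nondecreasing functions of single variables $Z(u)$. The mean of each such function is a constant plus a nonnegative combination of the probabilities $\exp(-\sum_{k=a}^u\bar y_k)$ of having no reset in $[a,u]$, for $t<a\leq u$. So $G$ is smooth and convex, and
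\begin{equation}\label{eq:tangent}
G(z)\geq G(x)+\langle\nabla G(x),z-x\rangle.
\end{equation}
We call the right side the \emph{tangent value} of $G$. It depends linearly on the function $G$.

\subsubsection{Telescoping}
Condition on the path, the coins and the resets up to slot $u-1$. These determine the event $\{\sigma\geq u\}$. Averaging over $H(u)$ turns $R_u-R_{u-1}$ into
\[
U_u(X(u),Z(u))-Q^x_{u-1}(X(u-1),Z(u-1))+D_{u-1}.
\]
Now average over $X(u)$ and the reset in slot $u$, use (\ref{eq:Q}), and sum over $u$. This gives
\begin{equation}\label{eq:tele}
G(y)=Q^x_t(i,s)+\E^y\!\sum_{u=t+1}^\sigma\!\big[(e^{-\bar y_u}-e^{-\bar x_u})\Delta_u+D_{u-1}\big].
\end{equation}

\subsubsection{Tangent values}
Fix the path again. The first summand of (\ref{eq:tele}) has a factor that vanishes at $y=x$, so its tangent value is
\begin{equation}\label{eq:first}
-e^{-\bar x_u}(\bar z_u-\bar x_u)\,\E^x[\Delta_u|\omega].
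\end{equation}
For the second, note that $D_u$ is a nonnegative function of $r(u)$. For $t<r\leq u$, the probability that $r(u)=r$ is
\[
p_r(y)=(1-e^{-\bar y_r})\exp\Big(-\sum_{k=r+1}^u\bar y_k\Big).
\]
Its tangent value is
\begin{multline*}
\big(1-e^{-\bar x_r}+e^{-\bar x_r}(\bar z_r-\bar x_r)\big)\exp\Big(-\sum_{k=r+1}^u\bar x_k\Big)\\
-p_r(x)\sum_{k=r+1}^u(\bar z_k-\bar x_k).
\end{multline*}
The first line is nonnegative, because $\bar z_r\geq0$ and $(1+a)e^{-a}\leq1$. For $r=t$, the same formulas hold with the leading factors replaced by $1$. Hence the tangent value of $\E^y[D_u|\omega]$ is at least
\begin{equation}\label{eq:second}
-\E^x\Big[D_u\sum_{k=r(u)+1}^u(\bar z_k-\bar x_k)\,\Big|\,\omega\Big].
\end{equation}
By (\ref{eq:first}), and (\ref{eq:second}) at $u-1$, the $u$-th term of (\ref{eq:tele}) has tangent value at least $\ell_u(x)-\ell_u(z)$. Sum up to $\sigma$, average, and apply (\ref{eq:tangent}).

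\section{Proof of Lemma \ref{le:learn}}\label{ap:learn}
Given a path, the coefficients of $\ell_u$ follow from the probabilities $p_r(x)$ above. To compute $m_u$, note that $D_k=0$ for $u<k<u^+$. So the second term of (\ref{eq:ell}) appears only in $\ell_{u+1}$, and it is known at time $u$. The contribution of the first term follows from a forward recursion on $(X,Z)$, started from the law of $Z(u)$ given the path, in which slot $k>u$ has weight $(1-p_s)^{k-u-1}$. The projection onto a product of simplices also takes polynomial time.

Never transmitting shows that $Q^x_u\leq T(T-u)$, so $\Delta_u,D_u\leq T^2$. The coefficients of $\ell_u$ therefore sum to at most $NT^3$, and $\|\hat c^k\|_2\leq B$. The squared diameter of $\mathcal P_t$ is at most $2T$. With step size $\mu$, projected gradient ascent \cite{zinkevich} satisfies
\[
\sum_{k=1}^n\langle\hat c^k,y-x^k\rangle\leq\frac T\mu+\frac{\mu nB^2}2\qquad\forall y\in\mathcal P_t.
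\]
For our step size, the right side equals $B\sqrt{2Tn}$.

The errors $\xi^k=c(x^k)-\hat c^k$ are martingale differences with $\E\|\xi^k\|_2^2\leq B^2$, and plans in $\mathcal P_t$ have norm at most $\sqrt T$. For all $y\in\mathcal P_t$, the sum $\sum_k\langle c(x^k),y-x^k\rangle$ is thus at most
\[
B\sqrt{2Tn}+\sqrt T\,\Big\|\sum_k\xi^k\Big\|_2+\Big|\sum_k\langle\xi^k,x^k\rangle\Big|.
\]
This nonnegative variable has mean at most $4B\sqrt{Tn}$. Markov's inequality and the bound $\langle c(x^k),x^k\rangle\leq K$ complete the proof.

\section{Proof of Theorem \ref{th:hard}}\label{ap:hard}
The notation introduced in this appendix is local to it.

\subsection{Label Cover}
We use the following standard consequence of \cite{almss,raz}; see also \cite{feige}. For each $\eta>0$, there are finite alphabets $\Sigma$ and $\Sigma'$, with $|\Sigma'|\geq1/\eta$, for which the following problem is NP-hard. The input is a bipartite graph on $\mathcal U\cup\mathcal W$, with a surjection $\pi_{uw}:\Sigma\to\Sigma'$ on each edge. One must distinguish two cases.
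\begin{itemize}
\item YES: some labels $(a_u)$, $(b_w)$ satisfy $\pi_{uw}(a_u)=b_w$ on all edges.
\item NO: all labelings satisfy at most a fraction $\eta$ of the edges.
\end{itemize}

A random $w$ means the endpoint in $\mathcal W$ of a uniform edge, and $u\sim w$ means a uniform neighbor. For a family $x=(x_u)$ of distributions on $\Sigma$, let $x^w$ be the law of $\pi_{uw}(a)$ when $u\sim w$ and $a$ is drawn from $x_u$. In the NO case, any two families satisfy
\begin{equation}\label{eq:agree}
\E_w\sum_{k\in\Sigma'}x^w(k)\,\tilde x^w(k)\leq\E_w\max_kx^w(k)\leq\eta.
\end{equation}
To see the last step, label $w$ by a maximizer and label $u$ at random according to $x_u$.

\subsection{The Sources}
Fix a rational $\theta\in(0,1)$ with $q:=1-(1+\varepsilon)(1-\theta)>0$. We choose constants $J$, $L$, $m$ and $1/\eta$ large, in this order. The symbol $o(1)$ denotes terms that these choices make arbitrarily small, uniformly over instances and policies. Put
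\[
\ell=2L|\mathcal U|^2|\Sigma|^2,\quad D=2\lceil\ell/\eta\rceil,\quad R=\lceil mD/\eta\rceil,
\]
and $\alpha=(1-\theta)/(mD)$. We identify $\Sigma^2$ with a cyclic group.

An \emph{episode} consists of $m$ \emph{rounds} of $D$ slots. The first $\ell$ slots of a round form its \emph{window}, and the others form its \emph{pause}. The source makes the following fresh draws.
\begin{itemize}
\item In the first slot of an episode: a random $w$, a uniform subset $\mathcal A\subseteq\Sigma'$ of size $\lceil\theta|\Sigma'|\rceil$, and a \emph{key} uniform on $[R]$.
\item In the first slot of a round: $u_0\sim w$, a random $w'$, independent $u_1,\ldots,u_L\sim w'$, a uniform map $\chi:\Sigma'\to[L]$, and uniform shifts $r_1,\ldots,r_L\in\Sigma^2$.
\item In every slot: a \emph{noise number} uniform on $[R]$.
\end{itemize}
The state $X(t)$ consists of the position in the episode and the current draws. It is an irreducible Markov chain of polynomial size $N\geq1/\alpha$.

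Each state has a \emph{display} $Y(t)$, and the monitor is correct when it names the display. The even slots of a window are indexed by $(l,u,u',j)\in[L]\times\mathcal U^2\times\Sigma^2$. Such a slot displays the pair $(a,a')=j+r_l$ if $(u,u')=(u_0,u_l)$ and
\begin{equation}\label{eq:accept}
\pi_{u_0w}(a)\in\mathcal A,\qquad\chi(\pi_{u_lw'}(a'))=l.
\end{equation}
In \emph{Source I}, every other slot displays the whole state, including the noise number. \emph{Source II} is the same, except that the even slots of the pauses display the key. Pairs, keys and states are distinct symbols.

Both forms of the theorem follow from this description. For the threshold error, number the displays, place the states with display number $k$ at distinct points of $(10k,10k+1/2)$, and take $c=1$. A real estimate is then correct for states of at most one display, and $10k$ is correct for all states with display $k$. For the indicator error, take $Y$ itself as the source. Odd slots display the whole state, and the episode and round draws change only in odd slots, so $Y$ is second-order Markov.

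\subsection{The YES Case}
One initial packet tells the monitor its position in the episode. After that, the transmitter sends a packet in the first slot of an episode if and only if $b_w\notin\mathcal A$. The packet contains the episode's draws. This uses power at most $\alpha$.

In slot $(l,u,u',j)$, the monitor names $(\tilde a_u,a_{u'})$. If no packet was sent, it takes $\tilde a_u=a_u$. Otherwise, it uses surjectivity to pick $\tilde a_u$ with $\pi_{uw}(\tilde a_u)\in\mathcal A$ for each neighbor $u$ of $w$. In both cases, $(\tilde a_{u_0},a_{u_l})$ satisfies (\ref{eq:accept}) for $l=\chi(b_{w'})$, and it is displayed for one value of $j$. So every window contains a correct slot, and the average AoII of a round is at most $D/2+O(\ell)$.

For Source II, a monitor that received a packet also names the key during the pauses. Its average AoII in those episodes is $O(\ell)$. As $\Pr(b_w\in\mathcal A)\leq\theta+\eta$, we get
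\begin{equation}\label{eq:yes}
\frac{C^*(\alpha)}{D/2}\leq\begin{cases}1+o(1)&\text{for Source I},\\ \theta+o(1)&\text{for Source II}.\end{cases}
\end{equation}

\subsection{The NO Case: One Window}
Fix $(w,\mathcal A)$ and a deterministic sequence of estimates for a window. We bound the probability that no displayed pair is named. For this purpose, we may assume that all estimates are pairs. Let $x_{l,u,u'}$ be their empirical distribution over the slots $(l,u,u',j)$, $j\in\Sigma^2$.

Consider the slots $(l,u_0,u_l,j)$ whose estimate $(a,a')$ equals $j+r_l$ and has $\pi_{u_0w}(a)\in\mathcal A$. Let $B_l$ be the set of the corresponding labels $\pi_{u_lw'}(a')$. The window is missed exactly when $\chi(k)\neq l$ for all $l$ and all $k\in B_l$. The sets $B_l$ do not depend on $\chi$. If they are disjoint, a miss has conditional probability $(1-1/L)^{\sum_l|B_l|}$.

Given $(u_0,w')$, the sets $B_l$ are independent. Each estimate equals $j+r_l$ with probability $|\Sigma|^{-2}$. Hence $\Pr(k\in B_l\,|\,u_0,w')\leq\tilde x^{w'}(k)$, where $\tilde x_{u'}$ is the second marginal of $x_{l,u_0,u'}$. Since $u_0$ is independent of $w'$, (\ref{eq:agree}) shows that any two of the sets meet with probability at most $\eta$.

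Next, let $x_u$ be the first marginal of $x_{l,u,u'}$, averaged over a uniform $l$ and over $u'$ distributed as $u_l$. Then $\E\sum_l|B_l|\leq Ly$, where $y=x^w(\mathcal A)\in[0,1]$. By Jensen's inequality,
\begin{equation}\label{eq:miss}
\Pr(\text{miss}\,|\,w,\mathcal A)\geq(1-1/L)^{Ly}-L^2\eta\geq e^{-y}-o(1).
\end{equation}

Suppose now that the estimates were fixed independently of $(w,\mathcal A)$. Given $w$, the mean of $y$ is within $\eta$ of $\theta$. Its variance is at most $\sum_kx^w(k)^2$, because the events $\{k\in\mathcal A\}$ are negatively correlated. By (\ref{eq:agree}),
\begin{equation}\label{eq:y}
\E|y-\theta|\leq\sqrt\eta+\eta.
\end{equation}

\subsection{The NO Case: Arbitrary Policies}
Take a policy with power at most $(1+\varepsilon)\alpha$, and condition on the seed and on the initial position in the episode. In the long run, it sends at most $1-q$ packets per episode. At any time, call \emph{default} the estimates that the monitor would output from then on if no further packet arrived. They are determined by the past.

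To round $n$, associate the \emph{block} of rounds $n-J,\ldots,n$. We discard the $o(1)$ fraction of blocks that do not lie within one episode. A block is \emph{uninformed} if no packet was sent in its episode before the block starts. In the long run, the expected fraction of uninformed blocks is at least $q-o(1)$. The expected fraction of blocks that contain a packet is at most $(J+1)/m=o(1)$. In all the other blocks, the actual estimates are the defaults at the start of the block.

For $0\leq k\leq J$, let $E_k$ be the event that no estimate is correct from the end of the window of round $n-k$ to the end of round $n$. This interval contains $k$ windows. We first bound the probability of $E_k$ for the default estimates.

Condition on the past at the start of the block and on the episode's draws. The default estimates are then fixed, and the windows are independent. Naming a displayed state requires guessing a fresh noise number, which happens with probability at most $mD/R\leq\eta$ in the whole block. By (\ref{eq:miss}), no pair is named in the $k$ windows with probability at least $\exp(-\sum_{i=1}^ky_i)-o(1)$, where $y_i\leq1$ is the value of $y$ for the $i$-th window.

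In an uninformed block, the defaults agree with those at the start of the episode. The latter are independent of $w$, $\mathcal A$ and the key. So, by (\ref{eq:y}), replacing each $y_i$ by $\theta$ in the uninformed blocks costs $o(1)$ in expectation. Also, the probability that a block is uninformed and its defaults contain the key is at most $\eta$.

Returning to the actual estimates, the long-run average of $\Pr(E_k)$ is therefore at least
\begin{align*}
&qe^{-\theta k}+(1-q)e^{-k}-o(1)&&\text{for Source I},\\
&qe^{-\theta k}-o(1)&&\text{for Source II}.
\end{align*}
On $E_k$, the AoII in the $i$-th slot of the pause of round $n$ is at least $i+kD$. The events $E_k$ are nested, so the total AoII of that pause is at least
\[
(D-\ell)^2\Big(\tfrac12\ind_{E_0}+\sum_{k=1}^J\ind_{E_k}\Big).
\]
Since $1+2\sum_{k\geq1}e^{-\theta k}=\coth(\theta/2)$, the ratio of $C^*((1+\varepsilon)\alpha)$ to $D/2$ is at least
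\begin{equation}\label{eq:no}
\begin{cases}q\coth(\theta/2)+(1-q)\rho-o(1)&\text{for Source I},\\ q\coth(\theta/2)-o(1)&\text{for Source II}.\end{cases}
\end{equation}

\subsection{Choice of $\theta$}
\subsubsection{$\varepsilon\geq1/4$}
Use Source I with $\theta^2=\varepsilon/(1+\varepsilon)$. Then $q=\theta/(1+\theta)$ and $\theta\geq1/\sqrt5$. By (\ref{eq:coth}), the ratio of (\ref{eq:no}) to (\ref{eq:yes}) is, up to $o(1)$, at least
\[
\rho+1.84\,\frac{1-\theta}{1+\theta}=\rho+\frac{1.84}{\varepsilon}\Big(\frac{\theta}{1+\theta}\Big)^2\geq\rho+\frac{0.175}{\varepsilon}.
\]

\subsubsection{$\varepsilon<1/4$}
Use Source II with $\theta=2\varepsilon/(1+\varepsilon)$. Then $q=\varepsilon$. Since $\coth(\theta/2)\geq2/\theta$, the ratio is, up to $o(1)$, at least
\[
\frac{2\varepsilon}{\theta^2}=\frac{(1+\varepsilon)^2}{2\varepsilon}>1+\frac1{2\varepsilon}>\rho+\frac1{6\varepsilon}.
\]

In both cases the ratio strictly exceeds $\rho+1/(6\varepsilon)$, so a nearby rational $\theta$ also works. Take $C$ to be the upper bound on $C^*(\alpha)$ given by (\ref{eq:yes}). As $D\geq1/\eta$, the slack absorbs both the $o(1)$ terms and the constant $b$. This proves Theorem \ref{th:hard}.
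\end{document}
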